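\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the Reduction of the Elliptic Bloch Relations\\ to Degree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be the function field of an elliptic curve over an algebraically closed field. V.~Bolbachan proved, in characteristic $0$, that the functions of degree at most $3$ generate the pre-Bloch group of $K$, and deduced a conjecture of Goncharov and Levin on the elliptic dilogarithm. We give a short proof of these results. It rests on a single dimension count: two homogeneous linear equations in three unknowns have a non-zero solution. The proof needs no general position argument and works in every characteristic.
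\end{abstract}

\section{Introduction}
\subsection{Summary}

Averaging the Bloch--Wigner function $D(z)=\Im \operatorname{Li}_2(z)+\arg(1-z)\ln|z|$ gives Bloch's elliptic dilogarithm
$$D_\tau(\xi)=\sum_{j\in\Z}D\bigl(e^{2\pi i(\xi+j\tau)}\bigr),$$
an odd function on the elliptic curve $\mathbb C/\langle 1,\tau\rangle$. Every rational function on this curve gives a linear relation between values of $D_\tau$. These relations can be written down over any field.

From now on $E$ is an elliptic curve over an algebraically closed field $k$ of arbitrary characteristic, $K=k(E)$, and $\Z[E]$ is the group of divisors on $E$. We write $[z]$ for the divisor of a point $z$ and $(f)$ for the divisor of $f\in K^\times$. The \emph{degree} of $f$ is the degree of its divisor of zeros, so constants have degree $0$. Let $f\in K\setminus\{0,1\}$ have degree $d$. Then
\begin{equation}\label{eq:fibres}
(f)=Z-P,\qquad (1-f)=U-P,
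\end{equation}
where $Z=\sum[\alpha_i]$, $U=\sum[\beta_i]$, $P=\sum[\gamma_i]$ are effective divisors of degree $d$ with pairwise disjoint supports. Put
\begin{equation}\label{eq:eta}
\eta_f=\sum_{i,j=1}^{d}\bigl([\alpha_i-\beta_j]+[\beta_i-\gamma_j]+[\gamma_i-\alpha_j]\bigr)\in\Z[E].
\end{equation}
For $k=\mathbb C$, the \emph{elliptic Bloch relation} \cite[Theorem 9.2.1]{Bl} says that the linear extension of $D_\tau$ vanishes on $\eta_f$.

Embed $E$ in $\mathbb P^2$ as a cubic. Three distinct lines $l,m,n$ through a point not on $E$ can be given by linear forms with $h_m=h_l+h_n$. We set $\eta_{l,m,n}=\eta_{h_l/h_m}$; here the divisors $Z,U,P$ are cut out by $l,n,m$. The following statement was conjectured by Goncharov and Levin \cite[Conjecture 3.30]{GL} and proved by Bolbachan \cite[Theorem 1.2]{Bo} in characteristic $0$.

\begin{theorem}\label{thm:dilog}
For every $f\in K\setminus\{0,1\}$, the divisor $\eta_f$ lies in the subgroup of $\Z[E]$ generated by the elements $\eta_{l,m,n}$ and $[z]+[-z]$, $z\in E$.
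\end{theorem}

In particular, the relations $\eta_f$ with $\deg f>3$ are redundant in the definition of the elliptic Bloch group of \cite{GL}. As in \cite{Bo}, this theorem is derived from a statement about the five-term relation.

\begin{definition}
The \emph{pre-Bloch group} $B_2(K)$ is the abelian group with generators $[f]$, $f\in K\setminus\{0,1\}$, and relations
\begin{equation}\label{eq:five}
[x]-[y]+\left[\frac yx\right]+\left[\frac{1-x}{1-y}\right]-\left[\frac{1-x^{-1}}{1-y^{-1}}\right]=0
\end{equation}
for all distinct $x,y\in K\setminus\{0,1\}$.
\end{definition}

\begin{theorem}\label{thm:main}
The elements $[f]$ with $\deg f\le 3$ generate $B_2(K)$.
\end{theorem}

In characteristic $0$ this is \cite[Theorem 1.5]{Bo}. Its analogue for $\mathbb P^1$ is due to Dupont and Poulsen \cite{DP}; see also \cite[Chapter II, \S2]{Za}.

The only earlier proof of Theorem \ref{thm:main} that we know is Bolbachan's, and we keep his strategy: lower the degree of $f$ by applying \eqref{eq:five} to $f$ and a function $g$ of degree $3$ which, in general, shares with $f$ two points over each of $0,1,\infty$. The difficulty lies in finding $g$. In \cite{Bo} this is done for functions $f$ satisfying four genericity conditions. One solves an interpolation problem by means of a function of degree $8$, the cross-ratio of four translates of $\wp$, and distinguishes three possible shapes of $g$. A separate argument, with two further uses of \eqref{eq:five}, reduces an arbitrary $f$ to generic ones.

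What is new here is to look for $g$ in the form $u/v$, where the \emph{poles} of $u$ and $v$ are prescribed. The problem then becomes linear, and one construction serves for every $f$.

\subsection{The Plan of Proofs}

Section \ref{sec:deduction} derives Theorem \ref{thm:dilog} from Theorem \ref{thm:main}. In Section \ref{sec:uv} we construct $u$ and $v$. Section \ref{sec:degree} uses them to prove the following

\begin{proposition}\label{prop:step}
Let $f\in K$ have degree $d\ge4$. There is $g\in K\setminus\{0,1\}$ of degree at most $3$ such that each of the functions
$$\frac fg,\qquad \frac{1-g}{1-f},\qquad \frac{1-g^{-1}}{1-f^{-1}}$$
has degree at most $d-1$.
\end{proposition}

Here $g\neq f$, and relation \eqref{eq:five} with $x=g$, $y=f$ expresses $[f]$ through four functions of smaller degree. So Theorem \ref{thm:main} follows by induction on the degree.

\section{The Passage from Theorem \ref{thm:main} to Theorem \ref{thm:dilog}}
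\label{sec:deduction}

This section follows \cite[Section 2]{Bo} and is included for completeness. Let $\Z[E]^-$ be $\Z[E]$ modulo all elements $[z]+[-z]$, and let $\bar\eta_f$ be the class of $\eta_f$ in this group.

\begin{lemma}\label{lem:hom}
The rule $[f]\mapsto\bar\eta_f$ defines a homomorphism $B_2(K)\to\Z[E]^-$.
\end{lemma}

\begin{proof}
Define a bilinear pairing $\Z[E]\times\Z[E]\to\Z[E]^-$ by $\pair{[a]}{[b]}=[a-b]$ for $a\ne b$ and $\pair{[a]}{[a]}=0$. It is alternating, so \eqref{eq:fibres} gives
$$\pair{(f)}{(1-f)}=\pair ZU+\pair UP+\pair PZ=\bar\eta_f .$$
The rest is the standard computation (cf.\ \cite[Lemma 1.1]{Su}). Let $X,X',Y,Y',W$ be the divisors of $x,\,1-x,\,y,\,1-y,\,x-y$. The left side of \eqref{eq:five} is sent to
\begin{align*}
&\pair X{X'}-\pair Y{Y'}+\pair{Y-X}{W-X}+\pair{X'-Y'}{W-Y'}\\
&\qquad\qquad-\pair{(Y-X)+(X'-Y')}{W-X-Y'}\\
&\quad=\pair X{X'}-\pair Y{Y'}+\pair{Y-X}{Y'}+\pair{X'-Y'}{X}=0.\qedhere
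\end{align*}
\end{proof}

By this lemma and Theorem \ref{thm:main}, we need to prove Theorem \ref{thm:dilog} only for $\deg f\le3$. For constant $f$ we have $\eta_f=0$, and $E$ has no functions of degree $1$.

If $\deg f=2$, then $\alpha_1+\alpha_2=\beta_1+\beta_2=\gamma_1+\gamma_2$ on $E$. Hence the summands of \eqref{eq:eta} with indices $(i,j)$ and $(3-i,3-j)$ cancel in $\Z[E]^-$, and $\bar\eta_f=0$.

Let $\deg f=3$. Translating $f$ by $t\in E$ preserves $\eta_f$ and shifts $\alpha_1+\alpha_2+\alpha_3$ by $3t$. Multiplication by $3$ is surjective on $E$, so we may assume that $Z$, and with it $P$, is linearly equivalent to a line section. The line sections form a complete linear system. Thus $Z$ and $P$ are cut out by lines $l$ and $m$, and $f=h_l/h_m$ for suitably scaled forms. These lines meet outside $E$, because $Z$ and $P$ are disjoint. Taking $h_n=h_m-h_l$, we get $\eta_f=\eta_{l,m,n}$. \qed

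\section{The Construction of Two Auxiliary Functions}
\label{sec:uv}

For a divisor $\Delta$ consider the $k$-vector space $L(\Delta)=\{s\in K^\times:(s)+\Delta\ge0\}\cup\{0\}$. It grows with $\Delta$, it is zero if $\deg\Delta<0$, and by definition
$$L(\Delta)\cdot L(\Delta')\subset L(\Delta+\Delta'),\qquad L(\Delta)\cap L(\Delta')=L(\min(\Delta,\Delta')).$$
By the Riemann--Roch theorem, $\dim L(\Delta)=2$ if $\deg\Delta=2$.

\begin{lemma}\label{lem:uv}
Let $A,B,C$ be effective divisors of degree $2$, not necessarily reduced, with pairwise disjoint supports. There are a point $p\in E$ and distinct non-zero functions $u,v\in K$ such that
\begin{equation}\label{eq:uv}
u\in L(C-[p]),\qquad v\in L(A-[p]),\qquad v-u\in L(A+C-B-[p]).
\end{equation}
\end{lemma}

\begin{proof}
The planes $L(A)$ and $L(C)$ intersect in the constants, so $L(A)+L(C)$ has dimension $3$. Its elements are regular at the points of $B$, and vanishing on $B$ (with multiplicity) imposes two linear conditions. Hence there are $v\in L(A)$ and $u\in L(C)$ with
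$$0\ne v-u\in L(A+C-B).$$
The divisor $(v-u)+A+C-B$ is effective of degree $2$. Let $p$ be any of its points. Then the third condition in \eqref{eq:uv} holds.

The point $p$ cannot lie in both $A$ and $C$. By the symmetry $(v,A)\leftrightarrow(u,C)$, we may assume that it does not lie in $A$. Subtract the constant $v(p)$ from both $u$ and $v$. This leaves $v-u$ unchanged, and now
$$v\in L(A-[p]),\qquad u=v-(v-u)\in L(C)\cap L(A+C-[p])=L(C-[p]).$$

If $u$ were zero, the non-zero function $v-u=v$ would lie in
$$L(A-[p])\cap L(A+C-B-[p])=L(A-B-[p]),$$
which is impossible since $\deg(A-B-[p])=-1$. Exchanging $A$ and $C$ in this last argument gives $v\ne0$.
\end{proof}

\section{The Lowering of the Degree}
\label{sec:degree}

If $s,t\in L(\Delta)$ are non-zero, then $(s/t)$ is the difference of the effective divisors $(s)+\Delta$ and $(t)+\Delta$. Therefore
\begin{equation}\label{eq:ratio}
\deg(s/t)\le\deg\Delta .
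\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:step}]
In the notation of \eqref{eq:fibres}, choose any effective divisors $A\le Z$, $B\le U$, $C\le P$ of degree $2$. Then
\begin{equation}\label{eq:f}
f\in L(P-A),\qquad 1-f\in L(P-B).
\end{equation}
Take $p,u,v$ from Lemma \ref{lem:uv} and put $g=u/v\in K\setminus\{0,1\}$. By \eqref{eq:uv}, \eqref{eq:f} and $C\le P$, in each row of the following table both $s$ and $t$ belong to $L(\Delta)$.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
s/t & s & t & \Delta & \deg\Delta\\ \hline
g & u & v & A+C-[p] & 3\\
f/g & fv & u & P-[p] & d-1\\
(1-g)/(1-f) & v-u & (1-f)\,v & P+A-B-[p] & d-1\\
(1-g^{-1})/(1-f^{-1}) & (v-u)\,f & (1-f)\,u & P+C-B-[p] & d-1
\end{array}
$$
Inequality \eqref{eq:ratio} gives the four required bounds.
\end{proof}

This completes the proof of Theorems \ref{thm:main} and \ref{thm:dilog}. We end with two remarks on curves of arbitrary genus, a question raised in \cite{Bo}. Neither is used above.

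\begin{remark}
Let $K$ be the function field of a smooth projective curve of genus $\rho$ over $k$, and take $A,B,C$ of degree $r=\max(1,2\rho)$ instead of $2$. By the Riemann--Roch theorem,
$$\dim\bigl(L(A)+L(C)\bigr)\ge 2(r+1-\rho)-1>r,$$
so the proof of Lemma \ref{lem:uv} goes through. In the table only the entry $3$ changes, to $2r-1$. Thus $B_2(K)$ is generated by the functions of degree at most $\max(1,4\rho-1)$. For $\rho=0$ we recover the theorem of \cite{DP}.
\end{remark}

\begin{remark}
Lemma \ref{lem:uv} may be viewed as an elementary instance of Nagata's theorem \cite{Na}: a vector bundle $V$ of rank $2$ on a smooth projective curve of genus $\rho$ has a line subbundle of degree at least $(\deg V-\rho)/2$. Using that theorem improves the bound of the previous remark to $2\rho+1$.

Indeed, take $A,B,C$ of degree $\rho+1$. The kernel $V$ of the surjection $\mathcal O(C)\oplus\mathcal O(A)\to\mathcal O_B$, $(u,v)\mapsto v-u$, has degree $\rho+1$, so it contains a line bundle $\mathcal O(Q)$ with $\deg Q\ge1$. This gives a pair $(u,v)\ne(0,0)$ satisfying \eqref{eq:uv} with $Q$ in place of $[p]$. None of $u$, $v$, $v-u$ is zero, because $L(A-B-Q)=L(C-B-Q)=L(-Q)=0$. The table, with $Q$ in place of $[p]$, bounds $\deg g$ by $2\rho+1$ and the other three degrees by $d-1$.
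\end{remark}

\end{document}
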